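# Quantitative Hyper Triples with Entropy: Deciding Shannon Leakage via Real Algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the cost of *deciding quantitative hyperproperties* built from Shannon entropy, for finite-state programs with probabilistic choice, nondeterminism and loops. Entropy is transcendental, yet we show that its weakest hyper pre triples reduce to real algebra, with no number-theoretic hypothesis. We (i) prove that validity is complete for the universal theory of the reals on explicit state spaces, and for its succinct version on program text, and (ii) extend the decision procedure to arbitrarily alternating auxiliary random variables. The lower bound already holds for a basic security question: does one program leak at most as much as another, for every prior? For deterministic loop-free programs this is known to be coNP-complete. With coin flips it becomes coNEXP-hard. As byproducts, the "more capable" order on channels is ∀ℝ-complete, and every optimal leakage bound is the logarithm of a computable algebraic number.

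## 1 Introduction

*Hoare Logic* [Hoare 1969] specifies individual executions. Confidentiality relates several executions and is therefore a *hyperproperty* [Clarkson and Schneider 2010]. Outcome Logic [Zilberstein et al. 2023] and Hyper Hoare Logic [Dardinier and Müller 2024] reach such properties through assertions about whole collections of states.

Zhang, Zilberstein, Kaminski, and Silva [2024] made this approach quantitative. Their transformer $\mathsf{whp}$ acts on *hyperquantities*, which assign numbers to distributions, so it can measure variance or information flow. They propose it as a route to mechanized proof and disproof. Their assertions are semantic, however, and they give no procedure for comparing a computed pre with a specification.

For Shannon entropy this comparison is difficult even on finite state spaces. It quantifies over all priors, the functions involved need not be convex, and tight bounds cannot be confirmed by approximation. The general method goes through the real exponential field, whose decision procedure rests on Schanuel's conjecture [Macintyre and Wilkie 1996] and comes without a complexity bound. For leakage comparison, Yasuoka and Terauchi [2010] solved the *deterministic* case: it is a 2-safety problem, and is coNP-complete for loop-free Boolean programs.

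In this paper, we settle the probabilistic case, as part of a classification of $\mathsf{whp}$ triples. We introduce a language of *Shannon hyperquantities* (Section 3), with entropies, expectations, vulnerabilities and a *splitting* operator for auxiliary random variables. We prove the following bounds (Sections 4 and 5).

| Problem | Explicit state space | Program text |
|---|---|---|
| Leakage comparison, even without loops | ∀ℝ-complete | succ-∀ℝ-complete |
| Triples without splitting | ∀ℝ-complete | succ-∀ℝ-complete |
| Triples with nested splitting | elementary | elementary |

The class succ-∀ℝ lies between coNEXP and EXPSPACE. Adding coin flips therefore makes leakage comparison provably harder. We also show that optimal constants are logarithms of algebraic numbers (Section 6), and give applications (Section 7). All proofs are in the appendices.

## 2 Overview: Strategies for Comparing Leakage

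We begin with two programs that reveal something about a secret bit $h$ through a public variable $\ell$:

$$
C_{\mathrm{flip}}=\{\ell:=\neg h\}\,[\tfrac14]\,\{\ell:=h\},
\qquad
C_{\mathrm{erase}}=\{\ell:=\bot\}\,[\tfrac34]\,\{\ell:=h\}.
$$

Let $I[h;\ell]$ be mutual information. The first program leaks no more than the second, for every prior:

$$
\mathsf{whp}[\![C_{\mathrm{flip}}]\!](I[h;\ell])\;\preceq\;\mathsf{whp}[\![C_{\mathrm{erase}}]\!](I[h;\ell]).
$$

Yet no post-processing of the output of $C_{\mathrm{erase}}$ reproduces that of $C_{\mathrm{flip}}$. Both facts follow from the known comparison of these two channels [Nair 2010]. A decision procedure must therefore reason about entropy itself.

### 2.1 Removing Logarithms

Logarithms are to base 2, and $\eta(x)=-x\log x$ with $\eta(0)=0$. We extend hyperquantities from distributions to finite measures, homogeneously of degree one.

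**Example 2.1 (An Exact Leakage Bound).** Consider the program that outputs a fair bit if $h=1$, and outputs $0$ otherwise. On the prior $(\mu_0,\mu_1)$, its leakage is

$$
\eta(a)+\eta(b)-\eta(a+b)-\mu_1,\qquad a=\mu_0+\tfrac12\mu_1,\quad b=\tfrac12\mu_1 .
$$

Write the maximal leakage as $\log\lambda$. By homogeneity, both partial derivatives at a maximizing distribution equal $\log\lambda$. Exponentiating gives

$$
\lambda a=1,\qquad 4\lambda^2ab=1,\qquad a+b=1 .
$$

These equations are polynomial, and they yield $\lambda=5/4$. △

The Lagrange multiplier here *is* the optimal value, so we never evaluate an entropy. No convexity is needed: we ask whether any critical point, on any face, has $\lambda>1$.

### 2.2 Eliminating Auxiliary Variables

An auxiliary random variable splits a prior into posteriors. Optimizing over it takes a concave envelope, and negating that envelope introduces a quantifier alternation.

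We describe an envelope by the linear functions that dominate it. The argument above works with these functions as parameters, and shows that their *exponentiated* coefficients form a semialgebraic set. This description can be passed to the next level of nesting.

### 2.3 Expressing Arithmetic by Leakage

Independence in a $2\times2$ table expresses multiplication. Two obstacles separate this observation from a lower bound. A counterexample to leakage comparison must violate an inequality *strictly*. Moreover, every program leaks zero on a point prior, so a difference of leakages cannot contain an arbitrary linear term. Section 5 overcomes both.

## 3 Syntax and Semantics

### 3.1 Programs

Programs have finitely many Boolean variables, with set of states $\Sigma$:

$$
C::=\mathtt{skip}\mid x:=e\mid C;C\mid \mathtt{if}\,(e)\,\{C\}\,\{C\}\mid \{C\}\,[p]\,\{C\}\mid\{C\}\,\Box\,\{C\}\mid\mathtt{while}\,(e)\,\{C\}.
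$$

Here $p$ is rational. A program denotes a finite Markov decision process (MDP) in the usual way [McIver and Morgan 2005]. Schedulers may randomize and inspect the whole history.

Let $\mathbb M=\mathbb R_{\ge0}^\Sigma$, and let $|\mu|$ be the mass of $\mu\in\mathbb M$. The set $\mathsf{sp}[\![C]\!](\mu)$ contains the final measures obtainable from $\mu$ under some scheduler. Diverging mass is lost.

**Lemma 3.1 (Strongest Post Is Polyhedral).** *The relation $\nu\in\mathsf{sp}[\![C]\!](\mu)$ is a coordinate projection of a cone $\{z\ge0:Bz=0\}$. The rational matrix $B$ is computable in time polynomial in the MDP.*

For continuous $F:\mathbb M\to\mathbb R$, define

$$
\mathsf{whp}^{\uparrow}[\![C]\!](F)(\mu)=\max_{\nu\in\mathsf{sp}[\![C]\!](\mu)}F(\nu),
\qquad
\mathsf{whp}^{\downarrow}[\![C]\!](F)(\mu)=\min_{\nu\in\mathsf{sp}[\![C]\!](\mu)}F(\nu).
$$

Without $\Box$, the set is a singleton. Both transformers then agree with the probabilistic $\mathsf{whp}$ of Zhang et al., extended to signed hyperquantities, and we omit the arrow.

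### 3.2 Shannon Hyperquantities

For an expression $e$ on states and functions $f,f_j:\Sigma\to\mathbb Q$, put

$$
\mathbb E[f](\mu)=\sum_\sigma f(\sigma)\mu(\sigma),\qquad
V[f_1,\dots,f_n]=\max_j\mathbb E[f_j],
$$

$$
H[e](\mu)=\sum_v\eta\bigl(\mu(e=v)\bigr)-\eta(|\mu|).
$$

The atom $V$ covers expectations and the $g$-vulnerabilities of Alvim et al. [2012]. We abbreviate $H[e\mid e']=H[e,e']-H[e']$ and $I[e;e']=H[e]-H[e\mid e']$. *Splitting* is defined by

$$
\mathsf{split}(A)(\mu)=\sup\Bigl\{\sum_{j=1}^nA(\mu_j):n\ge1,\ \mu_j\in\mathbb M,\ \sum_j\mu_j=\mu\Bigr\}.
$$

It can be read as a quantitative, iterated outcome conjunction.

**Definition 3.2 (Shannon Hyperquantities).** *Two-sided* terms $F$ and *angelic* terms $A$ are given by

$$
\begin{aligned}
F&::=V[f_1,\dots,f_n]\mid H[e]\mid q\cdot F\mid F+F\mid\mathsf{whp}[\![C_0]\!](F)\mid\mathsf{split}(A),\\
A&::=F\mid r\cdot A\mid A+A\mid\max(A,A)\mid\mathsf{whp}^{\uparrow}[\![C]\!](A),
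\end{aligned}
$$

where $q\in\mathbb Q$, $r\in\mathbb Q_{\ge0}$, and $C_0$ contains no $\Box$. A *demonic* term is the negative of an angelic term. △

Since $\mathsf{split}(A)$ is two-sided, it may be negated and split again, any number of times.

**Lemma 3.3 (Well-definedness).** *Every term is continuous and positively homogeneous. The supremum defining $\mathsf{split}(A)$ is attained with at most $|\Sigma|+1$ parts. Moreover, $\mathsf{split}(A)$ is the infimum of the linear functions dominating $A$.*

### 3.3 Triples

A *triple* consists of an angelic pre $A$, a program $C$, a demonic post $D$, and a cone $Q\subseteq\mathbb M$ given by finitely many constraints $\mathbb E[f]\ge0$. It is *valid* if

$$
A(\mu)\le\mathsf{whp}^{\downarrow}[\![C]\!](D)(\mu)\qquad\text{for all }\mu\in Q.
$$

Equivalently, the angelic term $A+\mathsf{whp}^{\uparrow}[\![C]\!](-D)$ is nonpositive on $Q$.

*Leakage comparison* is the special case

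$$
\mathsf{whp}[\![C_1]\!](I[h;\ell])\preceq\mathsf{whp}[\![C_2]\!](I[h;\ell]),
$$

where $\preceq$ is the pointwise order. Here both programs terminate, contain no $\Box$, leave the variables $h$ unchanged, and initialize all other variables.

An *explicit* input gives the MDPs and the functions on states as tables. An input in *program text* gives the programs, with functions on states as Boolean circuits. Numbers are written in binary.

The class ∃ℝ consists of the problems reducible in polynomial time to the existential theory of the reals. The class succ-∃ℝ is defined likewise, for formulas described by circuits [van der Zander et al. 2023]. Their complements are ∀ℝ and succ-∀ℝ. We use these published facts.

- **(R1)** ∃ℝ is nondeterministic polynomial time on the real RAM [Erickson et al. 2020]. Likewise, succ-∃ℝ is nondeterministic exponential time on the real RAM [Bläser et al. 2024]. We have NP ⊆ ∃ℝ ⊆ PSPACE [Canny 1988] and NEXP ⊆ succ-∃ℝ ⊆ EXPSPACE.
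- **(R2)** Solvability in $[-\frac18,\frac18]$ of a system of equations $x_i=\frac18$, $x_i+x_j=x_l$ and $x_ix_j=x_l$ is ∃ℝ-complete [Abrahamsen et al. 2022]. It is succ-∃ℝ-complete when circuits compute each equation from its index [van der Zander et al. 2023; Bläser et al. 2024].
- **(R3)** Real closed fields admit quantifier elimination in doubly exponential time [Basu et al. 2006].

## 4 Deciding Weakest Hyper Pre

### 4.1 An Algebraic Criterion for Counterexamples

We first state the general form of Example 2.1. Logarithms of vectors are taken coordinatewise.

**Lemma 4.1 (Critical Point Criterion).** *Let $B\in\mathbb Q^{m\times d}$ and $P=\{z\in\mathbb R^d_{\ge0}:Bz=0\}$. Let $a\in\mathbb Q^d$ satisfy $\langle a,z\rangle=0$ on $P$. For every $u\in\mathbb R^d_{>0}$, the following are equivalent.*

1. *Some $z\in P$ satisfies $\sum_ia_i\eta(z_i)+\langle z,\log u\rangle>0$.*
2. *There are $z\in P\setminus\{0\}$, $\lambda>1$ and $y\in\mathbb R^m_{>0}$ such that*

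$$
u_i=\lambda\,z_i^{a_i}\prod_{j=1}^m y_j^{B_{ji}}\qquad\text{whenever }z_i>0.
$$

All exponents are fixed rationals. Condition 2 is thus an existential formula of real arithmetic, with $u$ free.

### 4.2 A Normal Form for Hyperquantities

**Definition 4.2 (Presentations).** A *piece* consists of $P$ and $a$ as in Lemma 4.1, a block $z_\Sigma$ of coordinates indexed by $\Sigma$, and a nonempty set $S\subseteq\mathbb R^d_{>0}$ defined by a first-order formula of real arithmetic over $\mathbb Q$. A finite family of pieces *presents* $A$ if

$$
A(\mu)=\sup\Bigl\{\sum_ia_i\eta(z_i)+\langle z,\log s\rangle\Bigr\}.
$$

The supremum ranges over the pieces, over $z\in P$ with $z_\Sigma=\mu$, and over $s\in S$. △

The *conjugate* of $A$ on $Q$ is

$$
A^*_Q=\{t\in\mathbb R^\Sigma_{>0}:A(\mu)\le\langle\mu,\log t\rangle\text{ for all }\mu\in Q\}.
$$

**Theorem 4.3 (Elimination of Entropy).** *For every angelic term $A$, one can compute a presentation of $A$. For every cone $Q$ as in Section 3.3, one can compute a formula of real arithmetic defining $A_Q^*$.*

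The two assertions support each other in the induction. Lemma 4.1 turns a presentation into a formula for the conjugate. The conjugate in turn presents a negated splitting:

$$
-\mathsf{split}(A)(\mu)=\sup_{t\in A^*_{\mathbb M}}\langle\mu,\log(1/t)\rangle .
$$

Since $A\le0$ on $Q$ exactly when $(1,\dots,1)\in A_Q^*$, we obtain a decision procedure.

**Theorem 4.4 (Decidability of Triples).** *Validity of triples is decidable in elementary time. Without splitting, it is in ∀ℝ for explicit inputs and in succ-∀ℝ for program text.*

## 5 Expressivity

We now show that a single comparison of two leakages can express any instance of real arithmetic in these classes.

**Theorem 5.1 (Hardness of Leakage Comparison).** *Leakage comparison is ∀ℝ-hard for explicit inputs. For program text it is succ-∀ℝ-hard, even for loop-free programs using only fair coins.*

The reduction has three steps.

**Equations.** Each equation of a system from (R2) becomes a nonnegative entropy expression that vanishes exactly when the equation holds.

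**Strictness.** If the system is unsolvable, the sum of these penalties has a doubly exponentially small lower bound. We subtract a still smaller positive reward, generated by a chain of squarings. The chain is enforced by penalties too, and we show that violating it never pays. The result is negative somewhere exactly when the system is solvable.

**Linear terms.** We duplicate each secret value and replace its linear contribution by an entropy expression. This expression vanishes on point priors and gives the intended value when the two copies are equally likely. Unbalanced priors create no false counterexamples. The resulting function is a difference of two mutual informations.

Together with Theorem 4.4, this gives the classification.

**Corollary 5.2 (Exact Complexity).** *Leakage comparison and validity of triples without splitting are ∀ℝ-complete for explicit inputs, and succ-∀ℝ-complete for program text.*

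In particular, comparison of probabilistic loop-free programs is coNEXP-hard. By the nondeterministic time hierarchy theorem, it is not in coNP. So it has no polynomial-time reduction to 2-safety of loop-free Boolean programs, in contrast to the deterministic case.

For explicit inputs, leakage comparison is the *more capable* order of Körner and Marton [1977].

**Corollary 5.3 (More Capable Channels).** *Deciding whether one rational channel is more capable than another is ∀ℝ-complete.*

## 6 Properties

The procedure also computes best bounds and counterexamples.

**Theorem 6.1 (Algebraicity of Optimal Bounds).** *Let $A$ be angelic, let $Q\ne\{0\}$ be a cone as in Section 3.3, and put*

$$
\theta=\max\{A(\mu):\mu\in Q,\ |\mu|=1\}.
$$

*Then $2^\theta$ is algebraic, and its minimal polynomial and an isolating interval are computable. The same holds for $2^{A(\mu)}$ at every rational distribution $\mu$.*

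**Corollary 6.2 (Disproving Triples).** *Every invalid triple is refuted by a computable rational distribution.*

**Remark 6.3.** Our results concern finite state spaces and rational probabilities. The grammar excludes the minimum of two arbitrary angelic terms. At an optimum of such a minimum, an unknown real multiplier enters the exponents, and Lemma 4.1 no longer applies. We also prove no matching lower bound for nested splitting. △

## 7 Case Studies

### 7.1 Quantitative Generalized Noninterference

Suppose $C$ leaves $h$ unchanged and terminates almost surely under every scheduler. Consider the following ∀∃ property: *for every prior, some resolution of the nondeterminism leaks at most $\theta$ bits*, where $\theta$ is rational.

Conditional entropy is superadditive on measures. By Lemma 3.1, so is $G=\mathsf{whp}^{\uparrow}[\![C]\!](H[h\mid\ell])$. Thus $G=\mathsf{split}(G)$, and

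$$
\mathsf{whp}^{\downarrow}[\![C]\!](I[h;\ell])=H[h]-\mathsf{split}(G).
$$

The right side is two-sided. Theorem 4.4 decides whether it is bounded by $\theta\cdot\mathbb E[1]$, and Theorem 6.1 computes the best bound.

### 7.2 Secrecy Capacity

Let $C$, without $\Box$, implement a channel from $h$ to a receiver's variable $\ell_1$ and an eavesdropper's variable $\ell_2$. Its secrecy capacity is the maximum of $I(U;\ell_1)-I(U;\ell_2)$ over joint distributions of $h$ and an auxiliary variable $U$ [Csiszár and Körner 1978].

Put $F=\mathsf{whp}[\![C]\!](I[h;\ell_1]-I[h;\ell_2])$. By the chain rule, the secrecy capacity is the maximum of $F+\mathsf{split}(-F)$ over distributions. It is therefore the logarithm of a computable algebraic number.

### 7.3 Maximum Entropy Rate

Take an interval Markov chain with rational bounds, all of whose admissible chains are irreducible. Its stationary distributions on edges $(s,t)$ form a rational polytope, given by flow conservation and the interval bounds. The entropy rate is $H[t\mid s]$. Whether some admissible chain has entropy rate above a given rational is thus in ∃ℝ.

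## 8 Related Work

**Predicate transformers.** The notion of hyperquantity and the transformer $\mathsf{whp}$ are due to Zhang et al. [2024]. We add a syntax for entropy and decide its triples. Our treatment of nondeterminism follows McIver and Morgan [2005]. Lemma 3.1 adapts the flow characterization of Etessami et al. [2008].

**Quantitative information flow.** The closest result is that of Yasuoka and Terauchi [2010] for deterministic programs. Chadha et al. [2014] study the complexity of bounding leakage in Boolean programs. Gaboardi et al. [2020] classify the verification of differential privacy for loop-free programs. Kougang-Yombi and Hązła [2024] study the more capable order with an additive advantage; for a rational advantage, this is also one of our triples. We know of no earlier completeness result for that order.

**Entropy optimization.** Exponentiating optimality conditions is familiar in convex settings. It underlies the geometric programs for capacity of Chiang and Boyd [2004], and Baier et al. [2024] exploit a related algebraic case of entropic risk. Lemma 4.1 allows arbitrary signs and real parameters, which is what permits alternation. We take the view of auxiliary variables as concave envelopes from information theory; see Nair [2013]. Chen and Han [2014] obtain conditional decidability for maximum entropy thresholds. Abo Khamis et al. [2020] study information inequalities over unbounded alphabets, a different problem.

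**Real arithmetic.** Expressing multiplication through independence is an established technique [Hannula et al. 2020], as is generating small numbers by repeated squaring. Our reduction additionally enforces both inside one comparison of two channels.

The preprint arXiv:2612.19070 reports that Schanuel's conjecture was proved in 2026. We have not examined that proof and do not use it. Granting it, bare decidability of our triples also follows from Macintyre and Wilkie [1996]. That route does not supply the complexity bounds, the semialgebraic conjugates, or the algebraicity of optima.

## 9 Conclusion

Quantitative triples about Shannon entropy can be proved and disproved using polynomial arithmetic alone, including in the presence of loops, nondeterminism and alternating auxiliary variables. Without auxiliary variables, the resulting complexity bounds are exact. They are attained by the comparison of two loop-free probabilistic programs, which is therefore provably harder than its deterministic counterpart.

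## A Well-definedness of the Semantics

### A.1 Proof of Polyhedrality, Lemma 3.1

Let $N$ be the set of nonterminal configurations of the MDP, and let $p(c,\alpha,c')$ be its transition probabilities. Regard $\mu$ as a measure on the initial configurations, which lie in $N$.

Let $N_\infty$ be the largest subset of $N$ in which every configuration has an action with all successors in the subset. It is computed by repeatedly deleting configurations that have no such action. From $N_\infty$, a scheduler can ensure divergence; call this *giving up*.

Use nonnegative variables $y(c,\alpha)$ and $g(c)$, with $g(c)=0$ outside $N_\infty$. Impose, for $c\in N$ and terminal $\tau$,

$$
\mu(c)+\sum_{c',\alpha}y(c',\alpha)p(c',\alpha,c)=g(c)+\sum_\alpha y(c,\alpha),
\qquad
\nu(\tau)=\sum_{c',\alpha}y(c',\alpha)p(c',\alpha,\tau).
$$

**Every solution is realized.** At $c$, choose an action or give up, with probabilities proportional to $y(c,\alpha)$ and $g(c)$. A configuration where all these numbers vanish has no inflow and is never reached before giving up.

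The expected numbers of visits before giving up form the least nonnegative solution of this scheduler's flow equations. They are therefore bounded by the given outflows, which are finite. So almost every run terminates or gives up, with masses bounded by $\nu$ and $g$ respectively. Summing the equations gives $|\mu|=|\nu|+\sum_c g(c)$, so these bounds are equalities.

**Every output comes from a solution.** At a deleted configuration, each action has a successor that is terminal or was deleted earlier. Hence, from $N\setminus N_\infty$, every scheduler terminates within $|N|$ steps with probability at least some fixed $\varepsilon>0$.

Fix a scheduler, and let $r_n$ be its mass in $N\setminus N_\infty$ at time $n$. Then $\varepsilon r_n$ is at most the mass that terminates after time $n$, so $r_n\to0$.

Follow this scheduler for $n$ steps, and afterwards give up as soon as $N_\infty$ is reached. The expected time until termination or giving up is finite, so the expected action counts solve the equations. As $n\to\infty$, these outputs converge to the original output. A projection of a polyhedral cone is closed, so the original output also comes from a solution. ∎

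### A.2 Proof of Well-definedness, Lemma 3.3

We use induction on terms. Homogeneity is immediate in each case, using $\eta(cx)=c\eta(x)-cx\log c$ for entropy. Continuity is clear for atoms, sums, scaling and maxima.

Schedulers see the initial state, so

$$
\mathsf{sp}[\![C]\!](\mu)=\sum_\sigma\mu(\sigma)\,\mathsf{sp}[\![C]\!](\delta_\sigma).
$$

Each set on the right is compact by Lemma 3.1. Thus $\mathsf{whp}^{\uparrow}[\![C]\!](A)$ is the maximum of a jointly continuous function over a fixed compact set, and is continuous.

On the probability simplex, $\mathsf{split}(A)$ is the upper boundary of the convex hull of the graph of $A$. That graph is compact and lies in an affine space of dimension $|\Sigma|$. Its convex hull is therefore compact, and Carathéodory's theorem gives attainment with $|\Sigma|+1$ parts.

The upper boundary is concave and upper semicontinuous. A finite concave function on a polytope is also lower semicontinuous, and a closed concave function is the infimum of its affine majorants [Rockafellar 1970, Theorems 10.2 and 12.1]. On the simplex, affine functions are restrictions of linear ones. Such a function dominates $\mathsf{split}(A)$ exactly when it dominates $A$. Homogeneity extends these statements to $\mathbb M$. ∎

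## B Proofs of Sections 4 and 6

### B.1 Proof of the Critical Point Criterion, Lemma 4.1

Write $\Phi(z)=\sum_ia_i\eta(z_i)+\langle z,\log u\rangle$. Since $\langle a,z\rangle=0$ on $P$, the function $\Phi$ is positively homogeneous there.

Assume condition 2. Take logarithms, multiply the $i$th equation by $z_i$, and sum. This gives

$$
\Phi(z)=|z|\log\lambda+\langle Bz,\log y\rangle=|z|\log\lambda>0 .
$$

Conversely, assume condition 1. Let $z$ maximize $\Phi$ on the compact set $P\cap\{|z|=1\}$, and write the maximum as $\log\lambda$, with $\lambda>1$. By homogeneity, the function $z'\mapsto\Phi(z')-|z'|\log\lambda$ is nonpositive on $P$. It vanishes at $z$.

Let $I$ be the support of $z$. Take any vector $v$ supported in $I$ with $Bv=0$. Then $z\pm\varepsilon v\in P$ for small $\varepsilon$. Consequently $\langle a,v\rangle=0$, and the derivative in direction $v$ vanishes:

$$
0=\sum_{i\in I}v_i\bigl(\log u_i-a_i\log z_i-a_i\log \mathrm e-\log\lambda\bigr)
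=\sum_{i\in I}v_i\bigl(\log u_i-a_i\log z_i-\log\lambda\bigr).
$$

Thus $(\log u_i-a_i\log z_i-\log\lambda)_{i\in I}$ lies in the row space of $B$ restricted to the columns in $I$. Write its coefficients as $\log y_j$ and exponentiate. ∎

### B.2 Proof of Elimination of Entropy, Theorem 4.3

When we add coordinates to a piece, they have $a_i=0$ and $s_i=1$ unless stated otherwise. Linear inequalities are imposed using slack coordinates. A *product* of pieces concatenates their coordinates and vectors $a$, and takes the products of their cones and their sets $S$.

**From presentations to conjugates.** Add the constraint $z_\Sigma\in Q$ to each piece. For $s\in S$ and $t\in\mathbb R^\Sigma_{>0}$, obtain $u$ from $s$ by dividing the coordinates in the block $z_\Sigma$ by those of $t$.

Then $t\notin A^*_Q$ exactly when condition 1 of Lemma 4.1 holds for some piece and some $s\in S$. Replacing condition 1 by condition 2 gives a formula of real arithmetic.

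**Constructing presentations.** By simultaneous induction, we present every angelic term, and both $F$ and $-F$ for every two-sided term $F$.

- *Entropy.* Add a coordinate for each $\mu(e=v)$ and one for $|\mu|$, with their defining linear equations. Give the former coefficient $1$ and the latter coefficient $-1$. Then $\langle a,z\rangle=0$ on the cone. Reversing these signs presents $-H[e]$.

- *Vulnerability.* For each $j$, take the cone on which $\mathbb E[f_j]$ is maximal among the listed expectations. Put $a=0$ and $s_\sigma=2^{f_j(\sigma)}$. For the negative, use $s_\sigma=2^{-f_j(\sigma)}$.

- *Scaling.* For $r\ge0$, multiply $a$ by $r$ and raise the points of $S$ to the power $r$. For a negative scalar, use the presentation of $-F$.

- *Sum.* Take the product of each pair of pieces and equate their blocks $z_\Sigma$. Also, $-(F+F')=(-F)+(-F')$.

- *Maximum.* Take the union of the two families.

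- *Weakest hyper pre.* Add the variables and equations of Lemma 3.1. Use the old block $z_\Sigma$ as $\nu$, and make $\mu$ the new distinguished block. Without $\Box$, the negative is $\mathsf{whp}[\![C_0]\!](-F)$.

- *Splitting.* Form one product containing $|\Sigma|+1$ copies of every piece of $A$. Add a new distinguished block equal to the sum of the old ones. Every point gives a decomposition of $\mu$, so its value is at most $\mathsf{split}(A)(\mu)$. Conversely, take an optimal decomposition from Lemma 3.3. Approximate the value of each part using a separate copy of a suitable piece, and set all unused copies to zero.

- *Negated splitting.* Compute a formula for $A^*_{\mathbb M}$ from the presentation of $A$. This set is nonempty because $A$ is bounded on the simplex. Take $P=\mathbb M$, $a=0$ and $S=\{1/t:t\in A^*_{\mathbb M}\}$. By Lemma 3.3, this presents $-\mathsf{split}(A)$. ∎

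### B.3 Proof of Decidability, Theorem 4.4

Let $A$ be the angelic term whose nonpositivity expresses the triple. We decide whether $(1,\dots,1)\in A_Q^*$.

For positive reals, $w=x^{p/q}$ is equivalent to $w^q=x^p$. Repeated squaring expresses this with existential variables, in size polynomial in the bit lengths of $p$ and $q$. Each construction in B.2 therefore increases size at most polynomially. The final formula has at most doubly exponential size in the explicit input, and (R3) gives an elementary algorithm.

Without splitting, a piece is determined by choosing an alternative at each maximum and each vulnerability atom. It has polynomial size. Its set $S$ is a single point $2^c$, where $c$ is a rational vector of polynomial bit length.

To witness invalidity, guess the piece and check condition 2 of Lemma 4.1. This is an existential formula of polynomial size, so invalidity is in ∃ℝ by (R1).

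Program text can be expanded to an explicit input in exponential time. The same algorithm, with (R1), puts invalidity in succ-∃ℝ. ∎

### B.4 Proof of Algebraicity, Theorem 6.1 and Corollary 6.2

By homogeneity,

$$
\{\lambda>0:(\lambda,\dots,\lambda)\in A_Q^*\}=[2^\theta,\infty).
$$

Theorem 4.3 gives a formula over $\mathbb Q$ for this set. Quantifier elimination computes its endpoint as a real algebraic number. To evaluate $A$ at a rational distribution, let $Q$ be the ray through that distribution.

If a triple is invalid, its counterexamples form a nonempty relatively open subset of the rational polytope $Q\cap\{|\mu|=1\}$. Enumerate the rational points of this polytope and evaluate each exactly until a counterexample appears. ∎

## C Proof of Hardness, Theorem 5.1

We reduce *unsolvability* of a system from (R2) to leakage comparison.

### C.1 Two Penalties

For nonnegative arguments, define

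$$
\beta(x,y)=\eta(x)+\eta(y)-\eta(x+y),\qquad J(x,y)=x+y-\beta(x,y).
$$

With $n=p+q+r+s$, define

$$
T(p,q,r,s)=\eta(p+q)+\eta(r+s)+\eta(p+r)+\eta(q+s)-\eta(p)-\eta(q)-\eta(r)-\eta(s)-\eta(n).
$$

All three functions are positively homogeneous and nonnegative. The function $\beta$ is increasing in each argument and vanishes if either argument is zero.

The penalty $J$ is $x+y$ times the relative entropy of the normalized pair $(x,y)$ from a fair coin. It vanishes exactly when $x=y$. The penalty $T$ is $n$ times the mutual information of the normalized table with rows $(p,q)$ and $(r,s)$. It vanishes exactly when $ps=qr$.

For nonzero denominators, Pinsker's inequality gives

$$
J(x,y)\ge\frac{(x-y)^2}{2(x+y)},\qquad T(p,q,r,s)\ge\frac{8(ps-qr)^2}{n^3}.\tag{1}
$$

We also need

$$
x\le3y+2J(x,y),\qquad s\le T(p,q,r,s)+\frac{2(q+s)(r+s)}p\quad(p>0).\tag{2}
$$

The first inequality follows from (1), since $(x-y)^2\ge(x-3y)(x+y)$.

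For the second, write $T\ln2$ as the sum over the four cells $c$ of $c\ln(c/\hat c)-c+\hat c$, where $\hat c$ is the row sum times the column sum, divided by $n$. Each summand is nonnegative. Using $\ln x\ge2-\mathrm e/x$, the summand for $s$ is at least $s-(\mathrm e-1)\hat s$. Finally, $\hat s\le(q+s)(r+s)/p$ and $T\ge T\ln 2$.

### C.2 Encoding the Equations

Introduce nonnegative variables $o,X_i,Y_i,Y_i'$, where $X_i/o$ represents $1+x_i$. Impose the range constraints

$$
8X_i=7o+Y_i,\qquad 8X_i+Y_i'=9o.
$$

Translate the given equations as follows, using fresh nonnegative variables $p,q,r,s$ for each multiplication.

| Equation | Translation |
|---|---|
| $x_i=\frac18$ | $8X_i=9o$ |
| $x_i+x_j=x_l$ | $X_i+X_j=X_l+o$ |
| $x_ix_j=x_l$ | $p=o,\quad q=X_i,\quad r=X_j,\quad ps=qr,\quad s+2o=X_i+X_j+X_l$ |

Cancel variables occurring on both sides of a linear equation. Each linear equation then has the form $L=L'$, with disjoint supports and nonnegative integer coefficients at most $9$.

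A solution with $o=0$ is identically zero. Hence the new system has a nonzero nonnegative solution exactly when the original system is solvable.

Let $\Pi$ be the sum of $J(L,L')$ over the linear equations and of $T(p,q,r,s)$ over the multiplications. Let $N$ be the total number of variables and equations.

Suppose the original system is unsolvable. Then

$$
g=\sum(L-L')^2+\sum(ps-qr)^2
$$

is positive on the probability simplex. By (1), we have $\Pi\ge g/18$ there.

We use Theorem 1 of Jeronimo and Perrucci [2010]. If an integer polynomial in $n$ variables, of degree $d$ and coefficient bit size at most $\tau$, is positive on $\{x\ge0:\sum x_i\le1\}$, its minimum there is at least

$$
2^{-(\tau+1)d^{n+1}}\,d^{-(n+1)d^{n+1}}.
$$

Apply this to $g$, after eliminating one variable using the simplex equation. Here $d\le4$ and $n,\tau=O(N)$. For $k=cN$, with $c$ a sufficiently large absolute integer constant, homogeneity yields

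$$
\Pi\ge2^{-2^k}\,o\qquad\text{on the whole nonnegative orthant.}\tag{3}
$$

### C.3 Obtaining a Strict Violation

Put $\Lambda=4096$ and write $s_0$ for $o$. For $1\le i\le k$, add fresh nonnegative variables and the equations

$$
p_i=\Lambda o,\qquad q_i=s_{i-1},\qquad r_i=s_{i-1},\qquad s_i+\bar s_i=o,\qquad p_is_i=q_ir_i.
$$

For every $o>0$, they have a solution with $s_k>0$, given by $s_i=s_{i-1}^2/(\Lambda o)$. Let $\Pi'$ be their total penalty, formed as before.

**Lemma C.1.** *For all nonnegative values of the variables, $s_k\le5\Pi'+2^{-2^k}o$.*

*Proof.* By (2), every $s_i$ is at most $3o+2\Pi'$. This proves the claim when $\Pi'\ge o$.

Otherwise, scale so that $o=1$ and $\Pi'<1$. By (2),

$$
s_i\le5,\qquad p_i\ge(\Lambda-2)/3\ge1000,\qquad q_i,r_i\le3s_{i-1}+2\Pi'.
$$

The second inequality in (2) now gives

$$
s_i\le\Pi'+\frac{2(3s_{i-1}+2\Pi'+s_i)^2}{1000}
\le\Pi'+\frac{54s_{i-1}^2+24\Pi'+30s_i}{1000}.
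$$

It follows that $s_i\le2\Pi'+s_{i-1}^2/10$.

Put $b_0=1$ and $b_i=b_{i-1}^2/5$. We show $s_i\le\max(4\Pi',b_i)$ by induction.

- If $s_{i-1}\le4\Pi'$, then $s_{i-1}\le5$ gives $s_{i-1}^2/10\le2\Pi'$. Thus $s_i\le4\Pi'$.
- If $s_{i-1}\le b_{i-1}$, then $s_i\le2\Pi'+b_i/2\le\max(4\Pi',b_i)$.

Finally, $b_k=5^{1-2^k}\le2^{-2^k}$. ∎

Define

$$
\Phi=\Pi+5\Pi'-s_k .
$$

If the original system is unsolvable, (3) and Lemma C.1 show that $\Phi\ge0$ everywhere. If it is solvable, extend a solution through the chain. Both penalties vanish and $\Phi=-s_k<0$.

From now on, write $\mu_x$ for the value of variable $x$. Expanding $J$ gives

$$
\Phi(\mu)=\Psi(\mu)+\sum_xc_x\mu_x,\qquad
\Psi=\sum\omega\,T(p,q,r,s)-\sum\omega\,\beta(L,L'),\tag{4}
$$

where each equation has weight $\omega\in\{1,5\}$. Every variable occurs in a linear equation, and $s_k$ occurs in one of weight $5$. Thus all $c_x\ge1$.

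The function $\Psi$ vanishes when only one variable is nonzero. Indeed, the four arguments of each $T$ are distinct variables, and the two arguments of each $\beta$ have disjoint supports.

Let $E$ be the number of linear equations, and put $\kappa=10\Lambda E$. Suppose $|\mu|=1$ and some variable $x$ has $\mu_x=1-w$, with $0<w<2^{-20}$. In every linear equation, one side omits $x$ and is at most $\Lambda w$. The other side is at most $\Lambda$. Hence

$$
\beta(L,L')\le\Lambda\beta(w,1)\le\Lambda\bigl(w\log\tfrac1w+3w\bigr)\le2\Lambda w\log\tfrac1w .
$$

Since $T\ge0$, we obtain

$$
\Psi(\mu)\ge-\kappa\,w\log\tfrac1w .\tag{5}
$$

### C.4 Removing the Linear Term

Put $M=(16\kappa)^5$, which is even and at least $2^{20}$. Define

$$
\Gamma(u,v,w)=\beta(u,v)+M\Bigl(J(u,v)-J\bigl(u+\tfrac w2,\,v+\tfrac w2\bigr)\Bigr).
$$

**Lemma C.2.** *Let $u,v,w\ge0$ have sum $1$, and put $m=u+v$.*

1. *If $u=v$, then $\Gamma=m$. If one of $u,v,w$ equals $1$, then $\Gamma=0$.*
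2. *Always $\Gamma\ge0$. If $w\ge1/M$, then $\Gamma\ge m$.*
3. *If $0<w<1/M$, then $\Gamma\ge\kappa\,w\log(1/w)$.*

*Proof.* Part 1 follows by substitution, and covers the case $m=0$.

For $m>0$, put $\rho=|u-v|/m$ and

$$
j(x)=\tfrac12\bigl((1+x)\log(1+x)+(1-x)\log(1-x)\bigr)
=\frac1{\ln2}\sum_{n\ge1}\frac{x^{2n}}{2n(2n-1)}.
$$

Then $J(u,v)=m\,j(\rho)$, and $\Gamma=\beta(u,v)+M\Delta$ with $\Delta=m\,j(\rho)-j(m\rho)$. The series gives $j(m\rho)\le m^2j(\rho)$, so $\Delta\ge wJ(u,v)$. Since $\beta(u,v)+J(u,v)=m$, part 2 follows.

For part 3, note that $m\ge\frac12$ and $\log(1/w)\ge20$. There are two cases.

*Case $1-\rho\ge\sqrt w$.* We have $j(\rho)\le\rho$, by convexity and $j(0)=0$, $j(1)=1$. Therefore

$$
\Gamma\ge\beta(u,v)=m(1-j(\rho))\ge\tfrac12\sqrt w .
$$

Also $\log(1/w)\le4w^{-1/4}$ and $w^{1/4}\le1/(8\kappa)$. Hence $\kappa w\log(1/w)\le4\kappa w^{3/4}\le\frac12\sqrt w$.

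*Case $1-\rho<\sqrt w$.* Now $\rho\ge\frac12$ and $1-m\rho\le2\sqrt w$. Thus

$$
j'(m\rho)=\tfrac12\log\frac{1+m\rho}{1-m\rho}\ge\tfrac14\log\tfrac1w-\tfrac12 .
$$

By convexity and $j\le1$,

$$
\Delta=j(\rho)-j(m\rho)-w\,j(\rho)
\ge w\rho\,j'(m\rho)-w
\ge w\bigl(\tfrac18\log\tfrac1w-\tfrac54\bigr)
\ge\tfrac w{16}\log\tfrac1w .
$$

Since $M\ge16\kappa$, part 3 follows. ∎

Replace each variable $x$ by two variables $u_x,v_x$, and put $\mu_x=u_x+v_x$ and $w_x=|\mu|-\mu_x$. Define

$$
\Theta=\Psi(\mu)+\sum_xc_x\,\Gamma(u_x,v_x,w_x).
$$

This function is homogeneous and vanishes at every vertex of the new simplex.

**Lemma C.3.** *$\Theta\ge0$ everywhere if and only if $\Phi\ge0$ everywhere.*

*Proof.* On points with $u_x=v_x$ for all $x$, we have $\Theta=\Phi$ by (4) and Lemma C.2(1). This proves one direction.

For the other, assume $\Phi\ge0$ and normalize to $|\mu|=1$. If all $w_x\ge1/M$, Lemma C.2(2) gives $\Theta\ge\Phi\ge0$.

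Otherwise, choose $x$ with $w_x<1/M$. If $w_x=0$, then $\Psi(\mu)=0$ and all the $\Gamma$ terms are nonnegative. If $w_x>0$, the term for $x$ compensates the lower bound (5), by Lemma C.2(3) and $c_x\ge1$. All remaining $\Gamma$ terms are nonnegative. ∎

### C.5 Constructing the Programs

Expanding the definition of $\Gamma$ gives

$$
\Gamma(u,v,w)=(1-M)\beta(u,v)+\tfrac M2\,\beta(2u+w,\,2v+w)-Mw.
$$

Consequently

$$
\Theta=\sum_i a_i\,\eta(L_i)+\text{a linear form},\tag{6}
$$

where the $a_i$ are integers and the $L_i$ are linear forms with nonnegative integer coefficients. Furthermore $\sum_ia_iL_i=0$, since this balance holds within each $\beta$ and each $T$.

The secret $h$ ranges over the variables $u_x,v_x$. Write $L_i(h)$ for the coefficient of $h$ in $L_i$. Pad the list in (6) with zero terms to length $2^b$. Choose $b'$ with $|a_i|L_i(h)\le2^{b'}$ for all $i,h$, and put $Z=2^{b+b'}$.

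The programs $C_+$ and $C_-$ run as follows.

1. Draw $i<2^b$ and $n<2^{b'}$ uniformly, using fair coins.
2. In $C_\pm$, set $\ell:=i$ if $n<\pm a_iL_i(h)$, and set $\ell:=\bot$ otherwise.

Thus $C_+$ outputs $i$ with probability $a_iL_i(h)/Z$ when $a_i>0$. The program $C_-$ does the same with $|a_i|$ when $a_i<0$. By balance, both programs output $\bot$ with the same probability on every secret.

Let $I_\pm$ be their leakages as functions of the prior. Each is the output entropy minus a linear function of the prior. The contributions of $\bot$ to the output entropies cancel. Using $\eta(cL)=c\eta(L)-cL\log c$, we obtain on the simplex

$$
Z(I_+-I_-)=\sum_ia_i\eta(L_i)+\text{a linear form}.
$$

So $Z(I_+-I_-)$ and $\Theta$ differ by a linear form. Both vanish at every vertex, and they are therefore equal. By C.3 and Lemma C.3, the program $C_-$ leaks at most as much as $C_+$ for every prior exactly when the original system is unsolvable.

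**Size of the reduction.** For an explicit system, there are polynomially many secrets and terms, and all integers in (6) have polynomial magnitude. The two channel tables are computable in polynomial time. This proves ∀ℝ-hardness.

For a system described by circuits, $N$, $k$ and $M$ are at most exponential, so indices and coefficients have polynomially many bits. We need not compute the totals $c_x$. Instead, list $\omega\gamma\,\Gamma(u_x,v_x,w_x)$ for each occurrence of $x$, with coefficient $\gamma$, in a linear equation of weight $\omega$. Then subtract one copy of the $\Gamma$ term for $s_k$.

Each equation now contributes boundedly many terms to (6). Given $i$ and $h$, a polynomial-size circuit computes $a_i$ and $L_i(h)$, and a loop-free Boolean program evaluates this circuit using auxiliary variables. Treat surplus bit patterns for $h$ as copies of one fixed secret. Duplicating a secret in both channels does not affect their comparison.

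Both programs are therefore constructible in polynomial time. By (R2), leakage comparison for loop-free program text is succ-∀ℝ-hard. ∎
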